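\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cc}{\mathbf c}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cat}{cat}

\title{Full degree spectra of relations are uniform on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree spectrum of a relation on a computable structure is the set of Turing degrees that the relation takes in computable copies of the structure. Harrison-Trainor asked whether, on a cone, a spectrum can consist of all $\Delta^0_2$ degrees, or of another standard class of degrees, although no single algorithm produces the required copies. We show that this does not happen at any level of the hyperarithmetical hierarchy. If a relation on a countable structure realizes all $\Sigma^0_\alpha$ degrees, or all $\Delta^0_\alpha$ degrees, on a cone, then it does so uniformly. From this we derive a combinatorial condition that is necessary and sufficient for an arbitrary relation to realize all $\Delta^0_2$ degrees on a cone. We also confirm Harrison-Trainor's conjecture that a relation he constructed on $(\omega,<)$ has an intermediate spectrum.
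\end{abstract}

\maketitle

\section{Introduction}

A relation that is computable in one computable presentation of a structure may be very complicated in another. Its degree spectrum records all the Turing degrees that arise in this way. To show that a spectrum contains a whole class of degrees, one usually takes an arbitrary set from the class and turns its description into a presentation in which the relation has the same degree. This proves more than was asked, since it gives one algorithm for all the sets. If spectra could also be large for non-uniform reasons, then the failure of every coding method would say little about the spectrum.

Harizanov \cite{Har} showed that, under an effectiveness condition, a relation which is not intrinsically computable realizes all c.e.\ degrees. Ash and Knight \cite{AK95,AK97} and Knight \cite{Kni} sought analogues at higher levels, where they obtained sufficient conditions and counterexamples. Following a suggestion of Montalb\'an, Harrison-Trainor \cite{HT} studied spectra \emph{on a cone}, that is, relative to all sufficiently strong oracles. This removes the effectiveness conditions and isolates what is due to the structure itself.

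The main test case has been $(\omega,<)$. Building on \cite{DKMY}, Wright \cite{Wri} proved that the spectrum of a computable relation on this order is trivial or lies between the c.e.\ degrees and the $\Delta^0_2$ degrees. Bazhenov, Kaloci\'nski and Wroc\l awski \cite{BKW} gave criteria for a function to have one of the extreme spectra and constructed a function whose spectrum is strictly in between. Damaj and Harrison-Trainor \cite{DHT} found intermediate spectra on a cone, using a criterion for block functions to realize all $\Delta^0_2$ degrees. Before these examples were known, Harrison-Trainor had proved the following.

\begin{theorem}[{\cite[Theorem 4.19]{HT}}]\label{thm:HT}
There is a relation on $(\omega,<)$ whose spectrum on a cone strictly contains the c.e.\ degrees but is not uniformly equal to the $\Delta^0_2$ degrees.
\end{theorem}

So either this spectrum is intermediate, as he conjectured, or it consists of all $\Delta^0_2$ degrees non-uniformly. He asked whether behaviour of the second kind occurs for any relation on any structure \cite[Chapter 4]{HT}. The examples in \cite{BKW,DHT} show that intermediate spectra exist, but they do not answer this question. We answer it for every level of the hyperarithmetical hierarchy. The first level is covered by Harizanov's construction, which is uniform.

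\begin{theorem}\label{thm:intro}
Let $\alpha\ge2$ be a countable ordinal and let $\Gamma$ be $\Sigma^0_\alpha$ or $\Delta^0_\alpha$. If a relation on a countable structure realizes all $\Gamma$ degrees on a cone, then it realizes them uniformly on a cone.
\end{theorem}

We prove more in Theorem \ref{thm:main}. If countably many spectra together cover the $\Gamma$ degrees on a cone, then one of them contains all of these degrees. For $\Gamma=\Delta^0_\alpha$, the copies can be taken with $\Delta^0_\alpha$ isomorphisms to the given structure. This leads to our second result, Theorem \ref{thm:criterion}, which characterizes the relations that realize all $\Delta^0_2$ degrees on a cone by a game on finite tuples that mentions no computations. It applies to all relations on all countable structures.

Martin's cone arguments make a choice uniform in the oracle, one set $D$ at a time. Here the choice must be uniform in $D$ as well. We therefore use games in which one player must code a set revealed by his opponent. The main step, carried out in Lemmas \ref{lem:sigma} and \ref{lem:delta}, merges countably many winning strategies of the opponent into a single play that defeats every possible coding. A winning strategy for the coding player is then turned into an algorithm by Ash's metatheorem. The opponent's right to extend tuples is modelled on the extender in Montalb\'an's game metatheorem \cite{Mon}. The treatment of witnesses in Lemma \ref{lem:delta} adapts the unfolding of the Banach--Mazur game \cite[\S21]{Kec}.

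\section{Definitions}

Structures have domain $\omega$ and a countable relational language. A \emph{copy} of $(\A,R)$ is a pair $(\B,S)\cong(\A,R)$. We follow \cite{AK} for the hyperarithmetical hierarchy, so a set is $\Sigma^0_\alpha$ when it is c.e.\ in a complete $\Delta^0_\alpha$ set. Strings of equal length, and elements of $2^\omega$, are compared lexicographically. Sets are identified with their characteristic functions.

\begin{definition}
The \emph{spectrum of $R$ relative to $X$} is
\[
DgSp^X(\A,R)=\{\deg(S\oplus X):(\B,S)\cong(\A,R),\ \B\le_T X\}.
\]
The relation \emph{realizes all $\Gamma$ degrees on a cone} if there is a $Z$ such that $\deg(D\oplus X)\in DgSp^X(\A,R)$ for all $X\ge_T Z$ and all $D\in\Gamma(X)$.
\end{definition}

\begin{definition}
The relation \emph{realizes the $\Gamma$ degrees uniformly on a cone} if there are a set $Z$ and a computable map $e\mapsto(i,j,k)$ with the following property. For every $X$, if $e$ is a $\Gamma(Z\oplus X)$-index of a set $D$, then there is a copy $(\B,S)$ of $(\A,R)$ with
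\[
\B=\Phi_i^{Z\oplus X},\qquad S=\Phi_j^{Z\oplus X\oplus D},\qquad D=\Phi_k^{Z\oplus X\oplus S}.
\]
We add \emph{with $\Delta^0_\alpha$ isomorphisms} if a $\Delta^0_\alpha(Z\oplus X)$-index of an isomorphism from $(\B,S)$ onto $(\A,R)$ can also be computed from $e$.
\end{definition}

We use the standard back-and-forth relations \cite[Chapter 15]{AK}. For $|\bar a|\le|\bar b|$, the relation $(M,\bar a)\le_\gamma(N,\bar b)$ refers to $\bar b\res|\bar a|$. These relations are preorders, they get stronger as $\gamma$ grows, and $\le_0$ preserves atomic types. They also satisfy:
\begin{enumerate}
\item[(BF)] If $(M,\bar a)\le_\gamma(N,\bar b)$, $\delta<\gamma$ and $\bar b'\supseteq\bar b$, then $(N,\bar b')\le_\delta(M,\bar a')$ for some $\bar a'\supseteq\bar a$.
\end{enumerate}

We next recall Ash's metatheorem. Let $\alpha$ be a computable ordinal. If $\alpha$ is a successor, put $\alpha_n=\alpha$ for all $n$. Otherwise let $(\alpha_n)$ be the increasing sequence with limit $\alpha$ given by its notation. An \emph{$\alpha$-system} consists of:
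\begin{itemize}
\item c.e.\ sets $L$ and $U$;
\item a c.e.\ tree $T$, without terminal nodes, of sequences $\ell_0u_0\ell_1u_1\cdots$ that alternate between $L$ and $U$ and begin with a fixed $\ell_0$;
\item a computable map $E$ from $L$ to finite sets;
\item uniformly c.e.\ preorders $\le_\gamma$ on $L$, for $\gamma<\alpha$.
\end{itemize}
These are subject to two conditions.
\begin{enumerate}
\item[(A1)] If $\ell\le_\gamma\ell'$, then $E(\ell)\subseteq E(\ell')$ and $\ell\le_\delta\ell'$ for all $\delta<\gamma$.
\item[(A2)] Let $\sigma u\in T$, where $\sigma$ has length $2n+1$ and ends in $\ell^0$. Suppose that $\ell^0\le_{\gamma_0}\ell^1\le_{\gamma_1}\cdots\le_{\gamma_{k-1}}\ell^k$ and $\alpha_n>\gamma_0>\dots>\gamma_k$. Then there is an $\ell^*$ with $\sigma u\ell^*\in T$ and $\ell^j\le_{\gamma_j}\ell^*$ for all $j\le k$.
\end{enumerate}
An \emph{instruction function} assigns to each $\sigma\in T$ of odd length some $q(\sigma)$ with $\sigma q(\sigma)\in T$. A \emph{run} is a path of $T$ whose entries $u_n$ are given by $q$.

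\begin{theorem}[Ash; see {\cite[Chapter 14]{AK}}]\label{thm:ash}
If the restriction of $q$ to sequences of length $2n+1$ is $\Delta^0_{\alpha_n}$, uniformly in $n$, then there is a $\Delta^0_\alpha$ run for which $\bigcup_nE(\ell_n)$ is c.e. Indices for the run and for this set can be computed from indices for $q$ and the system.
\end{theorem}

For limit $\alpha$ this is the version for special $(\alpha_n)$-systems. The theorem relativizes, uniformly in the oracle. We also use Borel determinacy \cite{Mar} and Scott's theorem that isomorphism classes of countable structures are Borel \cite[\S16]{Kec}.

\section{Results}

The following is the full form of Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $\alpha\ge2$ be a countable ordinal, let $\Gamma$ be $\Sigma^0_\alpha$ or $\Delta^0_\alpha$, and let $(\A_p,R_p)$, $p\in\omega$, be countable structures with relations. Suppose that for all $X$ in some cone and all $D\in\Gamma(X)$,
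\[
\deg(D\oplus X)\in\bigcup_p DgSp^X(\A_p,R_p).
\]
Then some $R_p$ realizes the $\Gamma$ degrees uniformly on a cone. If $\Gamma=\Delta^0_\alpha$, it does so with $\Delta^0_\alpha$ isomorphisms.
\end{theorem}

The proof occupies Sections \ref{sec:conf}--\ref{sec:proof}.

\subsection{Configurations and tables}\label{sec:conf}

We begin with a way to write a text into an oracle so that it can be read at level $\Delta^0_\alpha$. Fix $(\alpha_n)$ as above, with $\alpha_0\ge1$. If $\alpha=\beta+1$, put $\beta_n=\beta$. If $\alpha$ is a limit, put $\beta_n=\alpha_n$. In both cases $\beta_n<\alpha$, and $\gamma<\alpha_n$ implies $\gamma\le\beta_n$.

For each $i$ choose linear orders $K_i\equiv_{\beta_i}K_i'$ and an infinitary $\Sigma_{\beta_i+1}$ sentence true in $K_i$ and false in $K_i'$. Such pairs exist among the ordinals \cite[Chapter 15]{AK}: take $\omega^\delta\cdot2$ and $\omega^\delta$ at level $2\delta$, and $\omega^{\delta+1}+\omega^\delta$ and $\omega^{\delta+1}$ at level $2\delta+1$.

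A \emph{letter} is a nonempty binary string. A \emph{symbol} is a letter or the blank $\star$. For each symbol $v$, let $M^i_v$ be a disjoint union of pieces, one for each symbol, each marked by its own unary predicate. The piece for $v$ is $K_i$ and every other piece is $K_i'$. Thus $M^i_v\equiv_{\beta_i}M^i_w$ for all $v,w$. The atomic type of a tuple in $M^i_v$ is a finite object.

Let $Z_0$ lie in the cone of Theorem \ref{thm:main} and compute a notation for $\alpha$ with the sequence $(\alpha_n)$, the structures $M^i_v$, their back-and-forth relations below $\alpha$, and the chosen sentences. Given $i$ and a copy $N$ of some $M^i_v$, we can find $v$ by a $\Delta^0_\alpha(Z_0\oplus N)$ search for the piece that satisfies the sentence.

\begin{definition}
A \emph{configuration} is a finite sequence $c=(v_i,\bar a_i)_{i<k}$ of \emph{components}, where $v_i$ is a symbol and $\bar a_i$ is a tuple of distinct elements of $M^i_{v_i}$. An \emph{extension} of $c$ keeps its symbols, may lengthen its tuples, and may add components. It is \emph{pure} if all added components are blank.
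\end{definition}

The union $\cc$ of a chain of configurations is \emph{good} if it has infinitely many letters and each $\bar a_i$ enumerates all of $M^i_{v_i}$. The good unions form a Polish space $\Omega$. For $\cc\in\Omega$, let $x(\cc)$ be the join of the atomic diagrams of the $M^i_{v_i}$, pulled back along these enumerations. The sequence $\nu_0,\nu_1,\dots$ of letters of $\cc$ is then $\Delta^0_\alpha(Z_0\oplus x(\cc))$. We read it in two ways:
\[
\sup(\cc)=\sup_n\nu_n0^\omega,\qquad \cat(\cc)=\nu_0\nu_1\nu_2\cdots.
\]
We use $\cat(c)$ for finite configurations too.

Write $c\le_\gamma d$ if $d$ has at least as many components as $c$, and each component of $c$ is $\le_\gamma$ the corresponding component of $d$. If $d$ extends $c$, this holds for every $\gamma$.

\begin{lemma}\label{lem:chain}
Suppose that $c^0$ has at least $n$ components, $c^0\le_{\gamma_0}c^1\le_{\gamma_1}\cdots\le_{\gamma_{k-1}}c^k$, and $\alpha_n>\gamma_0>\dots>\gamma_k$. Then $c^0$ has a pure extension $c$ with $c^j\le_{\gamma_j}c$ for all $j\le k$.
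\end{lemma}

\begin{proof}
Consider component $i$ of $c^k$, and let $h$ be least such that $c^h$ has an $i$th component, say $(v,\bar a)$. Applying (BF) down the chain from $k$ to $h$, we find $\bar a'\supseteq\bar a$ such that the $i$th component of $c^j$ is $\le_{\gamma_j}(M^i_v,\bar a')$ whenever $h\le j\le k$. If $h=0$, put $(v,\bar a')$ in $c$.

If $h>0$, then $i\ge n$, so $\gamma_h<\gamma_0\le\beta_n\le\beta_i$. Since $M^i_\star\equiv_{\beta_i}M^i_v$, there is a tuple $\bar a''$ with $(M^i_v,\bar a')\le_{\gamma_h}(M^i_\star,\bar a'')$. Put $(\star,\bar a'')$ in $c$. Transitivity gives the required relations.
\end{proof}

The real written in a configuration will be the image of the given set $D$ under a computable injection. We build this injection from finite approximations.

\begin{definition}
A \emph{table} of depth $m$ is a map $g:2^m\to2^{<\omega}$ such that, whenever $\sigma<\tau$, the strings $g(\sigma)$ and $g(\tau)$ are incompatible and $g(\sigma)$ lies to the left of $g(\tau)$. A table $g'$ of depth $m'\ge m$ \emph{extends} $g$ if $g'(\sigma)\supseteq g(\sigma\res m)$ for all $\sigma$.
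\end{definition}

A chain of tables $g_t$ with depths $m_t\to\infty$ determines a continuous injection $G(D)=\bigcup_tg_t(D\res m_t)$ of $2^\omega$ into itself.

The \emph{table game} is played by Opponent and Coder. Its starting position is a configuration together with a table of depth $0$. Round $t=0,1,\dots$ has three steps.
\begin{enumerate}
\item An \emph{instruction} $u_t\in\omega$ is announced.
\item Opponent plays a pure extension of the configuration with at least one more component, and an extension of the table of greater depth.
\item Coder plays any extension of the configuration, and an extension of the table of the same depth.
\end{enumerate}
An infinite play determines a union $\cc$ and a map $G$.

\begin{lemma}\label{lem:lift}
For each starting position and each strategy of Coder there is a $Z\ge_TZ_0$ with the following property. Suppose that $u_t$ is given as a function of the preceding play by a function $q$ that is $\Delta^0_{\alpha_t}(Z\oplus X)$, uniformly in $t$. Then there is a $\Delta^0_\alpha(Z\oplus X)$ play, following $q$ and the strategy, for which $G$ is $(Z\oplus X)$-computable, and so is $x(\cc)$ if $\cc$ is good. All indices can be computed from an index of $q$, independently of $X$.
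\end{lemma}

\begin{proof}
Let $Z$ compute $Z_0$ and the strategy. We define an $\alpha$-system relative to $Z$. Let $U=\omega$, and let $L$ consist of the finite plays that follow the strategy and have only complete rounds. A sequence is in $T$ if $\ell_0$ is the starting position and each $\ell_{n+1}$ extends $\ell_n$ by one round with instruction $u_n$. Put $\ell\le_\gamma\ell'$ if their last configurations are related by $\le_\gamma$ and the last table of $\ell'$ extends that of $\ell$.

If $\ell$ ends with $(c,g)$ and $g$ has depth $m$, let $E(\ell)$ list the atomic types of all initial segments of the tuples of $c$, tagged by component. Let it also list the pairs $(\sigma,\rho)$ such that $|\sigma|\le m$ and $\rho\subseteq g(\sigma')$ for every $\sigma'\in2^m$ extending $\sigma$. Condition (A1) is immediate.

In (A2), the last configuration of $\ell^0$ has at least $n$ components. Let Opponent play the configuration given by Lemma \ref{lem:chain}, with one more blank component, and a deeper table extending that of $\ell^k$. Coder's reply completes a suitable $\ell^*$. Now apply Theorem \ref{thm:ash} relative to $Z\oplus X$. Any enumeration of $\bigcup_nE(\ell_n)$ computes $G$, and it computes $x(\cc)$ if $\cc$ is good.
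\end{proof}

\subsection{Coding $\Sigma^0_\alpha$ sets}

For $\mathcal C\subseteq\Omega$, let $\mathcal G(\mathcal C)$ be the table game in which Opponent chooses the instructions, and they must be finite sets $u_0\subseteq u_1\subseteq\cdots$. Put $D=\bigcup_tu_t$. Coder wins if
\[
\cc\in\mathcal C\quad\text{and}\quad\sup(\cc)=G(D).
\]
The \emph{target} of a finite play is $g(u\res m)$, where $u$ is the last instruction and $g$ is the last table, of depth $m$. The targets of an infinite play converge to $G(D)$.

\begin{lemma}\label{lem:sigma}
If $\Omega=\bigcup_e\mathcal C_e$ with each $\mathcal C_e$ Borel, then Coder has a winning strategy in some $\mathcal G(\mathcal C_e)$ from some starting position.
\end{lemma}

\begin{proof}
Suppose not. By Borel determinacy, fix a winning strategy of Opponent for every $e$ and every starting position. We build $\cc\in\Omega$ outside all the $\mathcal C_e$. The strategies for different $e$ must be made to aim at the same real. To arrange this, we give each $e$ control of some of the bits and run it against all possible choices of the other bits.

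\smallskip
\emph{Setup.} Let $e(0),e(1),\dots$ list every number infinitely often. We define a chain of configurations $c_s$, starting with the empty one, numbers $0=n_0<n_1<\cdots$, and strings $z_s\in2^{n_s}$. The positions in $[n_s,n_{s+1})$ \emph{belong to} $e(s)$.

A \emph{selector} is a function $P:2^{<\omega}\to2$. A string $\nu$ \emph{obeys} $(e,P)$ if $\nu(i)=P(\nu\res i)$ at every position $i<|\nu|$ that does not belong to $e$. To \emph{complete} a string for $(e,P)$, we append bits one at a time, using $0$ at the positions belonging to $e$ and following $P$ at the others.

For each $e$ and $P$ we run a play $\pi(e,P)$ of $\mathcal G(\mathcal C_e)$. Opponent follows his winning strategy in it, and we act for Coder. At the beginning of stage $s$, the state of this play depends only on $e$ and $P\res2^{<n_s}$. Either the play has not begun, in which case its target is taken to be the empty string, or:
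\begin{itemize}
\item it ends with a move of Opponent;
\item $c_s$ extends its last configuration;
\item the values of its last table have length at most $n_s$ and obey $(e,P)$.
\end{itemize}
Let $y_s(e,P)$ be the target, completed for $(e,P)$ to length $n_s$. Put
\[
Y_s(e)=\{y_s(e,P):P\text{ a selector}\}.
\]

We claim that $\bigcap_eY_s(e)\ne\emptyset$. Consider the finite game in which a string of length $n_s$ is built bit by bit. Player $e$ chooses the bits at the positions belonging to $e$, an adversary chooses the rest, and $e$ wins if the result is in $Y_s(e)$. A strategy of the adversary is given by a selector $P$, and the string $y_s(e,P)$ shows that it is not winning. So player $e$ has a winning strategy. If each bit is chosen by the winning strategy of its owner, the result lies in every $Y_s(e)$. This proves the claim. We define
\[
z_s=\min\bigcap_eY_s(e).
\]

\emph{Construction.} At stage $s$ let $e=e(s)$. We keep a current configuration, initially $c_s$. Go through the finitely many restrictions $P\res2^{<n_s}$ for which $y_s(e,P)\ge z_s$, and treat each as follows.
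\begin{itemize}
\item If $\pi(e,P)$ has not begun, start it from the current configuration and the table whose only value is $y_s(e,P)$.
\item Otherwise let Coder play the current configuration, and complete every table value for $(e,P)$ to length $n_s$.
\end{itemize}
In either case Opponent then moves, and his configuration becomes the current one. All other plays are left alone.

Choose $n_{s+1}>n_s$ bounding the lengths of all table values played so far. The new positions belong to $e$, so the conditions on the plays are preserved, and $z_{s+1}$ is now defined. To obtain $c_{s+1}$, add a component with the letter $z_{s+1}$ and lengthen every tuple to include the first $s$ elements of its structure.

\smallskip
\emph{Verification.} The union $\cc$ is good. Instructions increase and tables preserve order, so for all $e$ and $P$,
\begin{equation}\label{eq:move}
y_{s+1}(e,P)\res n_s\ge y_s(e,P),\quad\text{with equality if }y_s(e,P)<z_s.
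\end{equation}
It follows that $z_{s+1}\res n_s\ge z_s$. Otherwise, for each $e$ choose $P$ with $y_{s+1}(e,P)=z_{s+1}$. Then \eqref{eq:move} gives $z_{s+1}\res n_s=y_s(e,P)\in Y_s(e)$, contradicting the minimality of $z_s$. Hence the $z_s$ converge to $b=\sup(\cc)$, and $z_s\le b\res n_s$. By \eqref{eq:move} again, once $y_t(e,P)<z_t$, we have $y_s(e,P)<z_s$ for all $s\ge t$.

Fix $e$. If $y_s(e,P)=z_s$, these facts give
\begin{equation}\label{eq:squeeze}
z_t\le y_t(e,P)\le b\res n_t
\end{equation}
for all $t\le s$. Such a $P$ exists for every $s$, and each condition \eqref{eq:squeeze} depends on only finitely many values of $P$. By compactness, some selector $P$ satisfies \eqref{eq:squeeze} for all $t$.

The play $\pi(e,P)$ is then continued at every stage $s$ with $e(s)=e$. It is infinite, and its configurations have union $\cc$. By \eqref{eq:squeeze} its targets converge to $b$, so $G(D)=\sup(\cc)$ in this play. Since Opponent wins it, $\cc\notin\mathcal C_e$. As $e$ was arbitrary, we have a contradiction.
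\end{proof}

\subsection{Coding $\Delta^0_\alpha$ sets}

Here we use a second game, in which Coder also produces a witness. The witness will later be an isomorphism. Let $\mathcal W\subseteq\Omega\times\omega^\omega$. In the game $\mathcal H(\mathcal W)$ the players build a configuration $c$, a binary string $\rho$, and a string $w$ of numbers, all initially empty. Each round has four steps.
\begin{enumerate}[(a)]
\item Opponent replaces $c$ by a pure extension and names a number $n\ge|\rho|$.
\item Coder replaces $c$ by an extension with $\cat(c)\subseteq\rho$.
\item Opponent extends $\rho$ to length $n$.
\item Coder extends $\rho$ and appends at most one number to $w$.
\end{enumerate}
Extensions may be trivial. Coder wins if $\cc$ is good, the final $w$ is infinite, and $(\cc,w)\in\mathcal W$. In that case $\cat(\cc)$ is the union of the strings $\rho$.

\begin{lemma}\label{lem:delta}
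If $\mathcal W$ is Borel and projects onto $\Omega$, then Coder has a winning strategy in $\mathcal H(\mathcal W)$.
\end{lemma}

\begin{proof}
Otherwise Opponent has a winning strategy $\tau$. We build one $\cc\in\Omega$ such that, for every $w\in\omega^\omega$, some play following $\tau$ has outcome $(\cc,w)$. This contradicts the assumption on $\mathcal W$.

Let $\pi$ be a finite play that follows $\tau$ and ends with step (a), with current data $c_\pi,\rho_\pi,n_\pi$. Call $\pi$ \emph{ready} for $(c,\rho)$ if:
\begin{itemize}
\item $c$ extends $c_\pi$, $\cat(c)\subseteq\rho_\pi\subseteq\rho$, and $n_\pi\le|\rho|$;
\item every pure extension of $c$ has a pure extension to which, when it is played at step (b), $\tau$ responds with $\rho\res n_\pi$.
\end{itemize}
Readiness is preserved when $c$ is purely extended and $\rho$ is extended. We also have:
\begin{enumerate}
\item[($\dagger$)] If $c$ extends $c_\pi$ and $\cat(c)\subseteq\rho_\pi$, then $\pi$ is ready for $(c',\rho')$, for some pure extension $c'$ of $c$ and some $\rho'$ of length $n_\pi$.
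\end{enumerate}
Indeed, $\tau$ has only finitely many possible responses. If ($\dagger$) failed, we could rule them out one after another by pure extensions, and would reach a legal move with no response.

\smallskip
\emph{Construction.} Enumerate $\omega^{<\omega}$ as $w_0,w_1,\dots$, with every string preceded by its proper initial segments. At the end of stage $s$ we have $c_s$ and $\rho_s$ with $|\cat(c_s)|<|\rho_s|$. We also have plays $\pi_0,\dots,\pi_s$ that are ready for $(c_s,\rho_s)$, where the witness string of $\pi_j$ is $w_j$. At stage $0$, let $\pi_0$ be the first move of $\tau$, apply ($\dagger$), and append a bit to the resulting string.

At stage $s+1$, let $\pi_{s+1}$ initially be a duplicate of the play whose witness string is $w_{s+1}$ without its last entry. We keep a current configuration, initially $c_s$, and proceed in three steps.

\emph{Step 1: advance the plays.} Put $m_0=|\rho_s|$. For $j=0,\dots,s+1$ in turn, go through all $\sigma\supseteq\rho_s$ of length $m_j$, and extend $\pi_j$ to a play $\pi_{j,\sigma}$ as follows. At (b), use readiness to play a pure extension of the current configuration to which $\tau$ responds with $\rho_s\res n_{\pi_j}$. At (d), play $\sigma$, and if $j=s+1$ append the last entry of $w_{s+1}$. Let $\tau$ make its next move (a), whose configuration becomes the current one. When all $\sigma$ have been treated, choose $m_{j+1}\ge m_j$ bounding the numbers named in these moves.

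\emph{Step 2: write one bit.} So far no letter has been added. Add a component whose letter is the bit of $\rho_s$ that follows $\cat(c_s)$. Lengthen every tuple to include the first $s$ elements of its structure.

\emph{Step 3: choose the plays to keep.} Put $\sigma_0=\rho_s$. For $j=0,\dots,s+1$ in turn, replace $\pi_j$ by $\pi_{j,\sigma_j}$. The letters of the current configuration $c$ satisfy $\cat(c)\subseteq\rho_s\subseteq\sigma_j$, so ($\dagger$) applies to this play. Make the resulting configuration current, and pad the resulting string with zeros to obtain $\sigma_{j+1}$ of length $m_{j+1}$. Finally let $c_{s+1}$ be the current configuration, and put $\rho_{s+1}=\sigma_{s+2}0$. All the new plays are ready for $(c_{s+1},\rho_{s+1})$.

\smallskip
\emph{Verification.} By Step 2, the union $\cc$ is good. Given $w\in\omega^\omega$, consider for each $k$ the play with witness string $w\res k$, as it stands at the end of the stage that introduced it. These plays form a chain. Their union follows $\tau$ and has witness $w$. A round added at stage $s+1$ ends with a configuration between $c_s$ and $c_{s+1}$, so the configurations of this play have union $\cc$.
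\end{proof}

\subsection{Uniformity}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Say that $e=\langle p,i,j,k\rangle$ \emph{succeeds on} $(x,b)$ if
\[
\B=\Phi_i^{Z_0\oplus x}\quad\text{and}\quad S=\Phi_j^{Z_0\oplus x\oplus b}
\]
form a copy of $(\A_p,R_p)$, and $b=\Phi_k^{Z_0\oplus x\oplus S}$. This is a Borel condition. By hypothesis, if $b$ is Turing equivalent to a set in $\Gamma(Z_0\oplus x)$, then some $e$ succeeds on $(x,b)$.

It suffices to find one $e$ and one $Z\ge_TZ_0$ with the following property. From a $\Gamma(Z\oplus X)$-index of $D$ we can compute indices of a $(Z\oplus X)$-computable set $x$ and a $(Z\oplus X)$-computable injection $G:2^\omega\to2^\omega$ such that $e$ succeeds on $(x,G(D))$. Indeed, by compactness the inverse of $G$ is uniformly computable on its range. So $D$ and $G(D)$ compute each other uniformly over $Z\oplus X$, and composing with the functionals given by $e$ yields the required indices.

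\smallskip
\textsc{Case $\Gamma=\Sigma^0_\alpha$.} For $\cc\in\Omega$, the real $\sup(\cc)$ is Turing equivalent to $\{\nu:\nu0^\omega\le\sup(\cc)\}$. Every sequence $\nu0^\omega$ other than $0^\omega$ has an immediate predecessor. Hence $\nu$ is in this set exactly when $\nu0^\omega\le\nu_n0^\omega$ for some letter $\nu_n$ of $\cc$, and the set is $\Sigma^0_\alpha(Z_0\oplus x(\cc))$. The Borel sets
\[
\mathcal C_e=\{\cc\in\Omega:e\text{ succeeds on }(x(\cc),\sup(\cc))\}
\]
therefore cover $\Omega$. Take $e$, a starting position and a winning strategy from Lemma \ref{lem:sigma}. Let Coder change nothing after an illegal instruction, and take $Z$ from Lemma \ref{lem:lift}.

An index of $D\in\Sigma^0_\alpha(Z\oplus X)$ gives an increasing sequence of finite sets $u_t$ with union $D$, where $u_t$ is found uniformly by a $\Delta^0_{\alpha_t}(Z\oplus X)$ procedure. Apply Lemma \ref{lem:lift} with these instructions. Coder wins the resulting play, so $e$ succeeds on $(x(\cc),G(D))$.

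\smallskip
\textsc{Case $\Gamma=\Delta^0_\alpha$.} Let $\mathcal W$ consist of the pairs $(\cc,e^\frown\varphi)$ such that $e$ succeeds on $(x(\cc),\cat(\cc))$ and $\varphi$ is an isomorphism from the resulting copy onto $(\A_p,R_p)$. This set is Borel. It projects onto $\Omega$ because $\cat(\cc)$ is $\Delta^0_\alpha(Z_0\oplus x(\cc))$. Take a winning strategy from Lemma \ref{lem:delta}. Fix a finite play $\pi_\emptyset$ that follows it and ends with step (d), in which the witness has received its first entry $e$.

We convert this strategy into one for the table game. Start from the configuration of $\pi_\emptyset$ and the table whose only value is its string $\rho$. Coder keeps a number $m$, initially $0$. For each $\sigma\in2^m$ compatible with the instructions followed so far, he keeps a play $\pi_\sigma$ of $\mathcal H(\mathcal W)$ ending with step (d). The string of $\pi_\sigma$ is an initial segment of all table values above $\sigma$, and the current configuration is a pure extension of that of $\pi_\sigma$.

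If the instruction is not one of these strings $\sigma$, Coder changes nothing. Suppose that it is $\sigma$, and that Opponent plays $(c,g)$ with $g$ of depth $m'$. Let $n$ be the greatest length of a value of $g$. Coder continues $\pi_\sigma$ with the move $(c,n)$ at (a), and gets a reply $c'$ at (b). For each $\sigma'\in2^{m'}$ extending $\sigma$, he continues further with $g(\sigma')$, padded with zeros to length $n$, at (c), followed by the reply at (d). This defines $\pi_{\sigma'}$, and its string becomes the new table value at $\sigma'$. The other values are unchanged. Coder plays $c'$ and this table, and resets $m$ to $m'$.

Take $Z$ from Lemma \ref{lem:lift}, computing also the strategy in $\mathcal H(\mathcal W)$. Let $D\in\Delta^0_\alpha(Z\oplus X)$. If $\alpha$ is a successor, always give the instruction $D\res m$. If $\alpha$ is a limit, give it in round $t$ if the computation of $D\res m$ halts within $t$ steps using only the part of the oracle available at level $\alpha_t$. Otherwise give a dummy instruction. No value of $m$ is delayed forever.

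In the play supplied by Lemma \ref{lem:lift}, the plays $\pi_{D\res m}$ form a chain. Their union follows the winning strategy and extends $\pi_\emptyset$. Its configurations have union $\cc$, and its strings have union $G(D)$. Hence $e$ succeeds on $(x(\cc),G(D))$. The witness is computable from $Z$ and the play of the table game, so it gives a $\Delta^0_\alpha(Z\oplus X)$ isomorphism, uniformly.
\end{proof}

The proof uses nothing about copies except that they form a Borel set of pairs $(\B,S)$. The uniformity assertion therefore holds for any Borel set of pairs.

\begin{corollary}
A spectrum that equals the $\Delta^0_2$ degrees on a cone does so uniformly. In particular, the spectrum of the relation in Theorem \ref{thm:HT} is, on a cone, strictly between the c.e.\ degrees and the $\Delta^0_2$ degrees.
\end{corollary}

\begin{proof}
The first statement is a case of Theorem \ref{thm:main}. For the second, recall that spectra on $(\omega,<)$ are contained in the $\Delta^0_2$ degrees on a cone. By Borel determinacy, equality either holds on a cone or fails on a cone. The first statement and Theorem \ref{thm:HT} exclude equality.
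\end{proof}

\subsection{Relations realizing all $\Delta^0_2$ degrees}

Let $\bar a,\bar b$ be tuples from $\A$ with $|\bar a|\le|\bar b|$. Write $\bar a\preceq\bar b$ if the map $a_i\mapsto b_i$ preserves the first $|\bar a|$ relations of $\A$ and their negations. Write $\bar a\preceq_R\bar b$ if it preserves $R$ and its negation.

\begin{definition}
In the \emph{return game} on $(\A,R)$, Opponent builds a tree on $\omega$ with root $0$, and Coder labels it by tuples. The tuple $\bar a_0$ is empty. At move $t\ge1$, Opponent chooses a parent for $t$ among the earlier nodes, and Coder replies with a tuple $\bar a_t$ of at least $t$ distinct elements. Write $s\sqsubseteq t$ if $s$ is $t$ or an ancestor of $t$. Call $s$ \emph{true} if $s\sqsubseteq t$ for almost all $t$. Coder wins if:
\begin{enumerate}
\item[(R1)] $\bar a_s\preceq\bar a_t$ whenever $s<t$;
\item[(R2)] for $s<t$, we have $\bar a_s\preceq_R\bar a_t$ if and only if $s\sqsubseteq t$;
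\item[(R3)] if infinitely many nodes are true, then the $\bar a_t$ converge pointwise to a bijection from $\omega$ onto $\A$.
\end{enumerate}
\end{definition}

Thus Coder must keep the atomic facts he has shown, while returning $R$ to an earlier state exactly when the tree tells him to.

\begin{theorem}\label{thm:criterion}
For a relation $R$ on a countable structure $\A$, the following are equivalent.
\begin{enumerate}[(a)]
\item $R$ realizes all $\Delta^0_2$ degrees on a cone.
\item $R$ realizes them uniformly on a cone, with $\Delta^0_2$ isomorphisms.
\item Coder has a winning strategy in the return game on $(\A,R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives (a)$\Rightarrow$(b).

\smallskip
(b)$\Rightarrow$(c). We suppress the oracle $Z$. Let $X$ code a pointwise convergent sequence of finite sets. Its limit $D^X$ has a $\Delta^0_2(X)$-index independent of $X$. So (b) gives a copy $(\B^X,S^X)$ and fixed functionals that compute $\B^X$ from $X$, $S^X$ from $X\oplus D^X$, and $D^X$ from $X\oplus S^X$. Another fixed functional computes from $X$ functions $\varphi^X_r$ that converge pointwise to an isomorphism $\varphi^X$ onto $(\A,R)$.

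Coder attaches a binary string $\rho_t$ to each node, and builds finite sequences $X_0\subset X_1\subset\cdots$ of finite sets. Both $\rho_0$ and $X_0$ are empty. Suppose that $t$ is the $(k+1)$st child of $p$. Put $\nu_t=\rho_p0^k1$, and let $X^*$ be $X_{t-1}$ followed by the constant sequence with value $\nu_t0^\omega$.

Choose $m>|\bar a_{t-1}|$ so large that the computation of $\nu_t$ from $X^*\oplus S^{X^*}$ consults $S^{X^*}$ only on tuples below $m$. Coder plays $\bar a_t=\varphi^{X^*}\res m$. He chooses $r_t\ge t$ with $\varphi^{X^*}_{r_t}\res m=\bar a_t$. He then takes initial segments $X_t\supsetneq X_{t-1}$ of $X^*$ and $\rho_t\supseteq\nu_t$ of $\nu_t0^\omega$ that cover the uses of the following computations: the computation of $\nu_t$ just mentioned, that of $\varphi^{X^*}_{r_t}\res m$, and those of $S^{X^*}$ and the first $m$ relations of $\B^{X^*}$ below $m$.

Let $s<t$. The oracle $X^*$ used at move $t$ extends $X_s$, which gives (R1). If $s\sqsubseteq t$, then also $\rho_s\subseteq\nu_t$, so $\bar a_s\preceq_R\bar a_t$. Conversely, suppose that $\bar a_s\preceq_R\bar a_t$. Then the computation of $\nu_s$ remains valid at move $t$, so $\nu_s\subset\nu_t0^\omega$. Distinct children of a node receive incompatible strings $\nu$, and hence $s\sqsubseteq t$. This proves (R2).

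Finally, suppose that infinitely many nodes are true, and let $X=\bigcup_tX_t$. For each true $s$, almost all entries of $X$ extend $\rho_s$, so $X$ converges. Each $\bar a_t$ is an initial segment of $\varphi^X_{r_t}$, and so the $\bar a_t$ converge to $\varphi^X$. This proves (R3).

\smallskip
(c)$\Rightarrow$(a). Let $X$ compute $\A$, $R$ and a winning strategy, and let $(D_t)$ be an $X$-computable approximation of a set $D$. Give the root the empty name. Name node $t$ by the shortest initial segment of $D_t$ that is not yet a name, and let its parent be the node whose name is one bit shorter. Each $D\res k$ eventually becomes a name, and almost all names extend it. So the true nodes are exactly those named by initial segments of $D$.

Let $\varphi$ be the limit of Coder's replies, and pull $(\A,R)$ back along $\varphi$ to a copy $(\B,S)$. By (R1), $\B\le_TX$. A node that is not true is an ancestor of only finitely many nodes. Hence, by (R2), $s$ is true exactly when $S$ agrees below $|\bar a_s|$ with the restriction of $R$ to $\bar a_s$. It follows that $S\oplus X\equiv_TD\oplus X$.
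\end{proof}

\subsection{Block functions}

We finish by evaluating the criterion for the block functions of \cite{BKW}. A function $f$ on $(\omega,<)$ is a \emph{block function} if every number lies in a finite interval closed under $f$ and $f^{-1}$. The minimal such intervals are its \emph{blocks}. An \emph{embedding} is a strictly increasing map that commutes with $f$. An embedding sends a block into a single block, since a boundary between blocks inside the image would split the original block.

Damaj and Harrison-Trainor \cite[Section 3]{DHT} proved that a block function which is not intrinsically computable on a cone has exactly the c.e.\ degrees as its spectrum on a cone if and only if infinitely many blocks embed into no later block. The next notion is a variant of their coding sequences, and the coding below follows their idea. We make no assumption that isomorphism types of blocks recur.

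\begin{definition}
An \emph{alternating sequence} for $f$ consists of strictly increasing maps $h_t:[0,N_t)\to[0,N_{t+1})$, $t\in\omega$, such that each $[0,N_t)$ is a union of blocks, each $h_{t+1}h_t$ is an embedding, and $h_0$ is not an embedding.
\end{definition}

\begin{theorem}
A block function realizes all $\Delta^0_2$ degrees on a cone if and only if it has an alternating sequence and almost every block embeds into a later block.
\end{theorem}

\begin{proof}
Suppose that $f$ realizes all $\Delta^0_2$ degrees on a cone. The condition on blocks follows from the result just quoted. To obtain the sequence, play against a winning strategy in the return game, in phases. In phase $t$, grow a chain of new nodes. It starts at the root if $t\le1$, and at the last node of phase $t-2$ otherwise.

If a phase lasted forever, the tuples would converge to a bijection. We can therefore end phase $t$ when the current tuple maps some finite set $I_t$ of indices onto a union of blocks $[0,N_t)$. We require that $I_t\supseteq I_{t-1}$, and that $I_0$ contain all the indices of $\bar a_1$. Let $h_t$ send the entry with index $i\in I_t$ at the end of phase $t$ to the entry with index $i$ at the end of phase $t+1$. By (R1), $h_t$ is increasing. By (R2), $h_{t+1}h_t$ is an embedding and $h_0$ is not.

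For the converse, work relative to an oracle that computes $f$, its blocks and an alternating sequence. Write $h_{t,t'}=h_{t'-1}\cdots h_t$. Choose $a$ with $fh_0(a)\ne h_0f(a)$, and put $a_t=h_{0,t}(a)$ and $b_t=h_{0,t}(f(a))$. Then $f(a_t)=b_t$ exactly when $t$ is even.

Say that $x<N_t$ \emph{escapes} if $h_{t,t'}(x)\to\infty$ as $t'\to\infty$. Otherwise this sequence is eventually constant. If $x$ escapes, so does every larger number below $N_t$. So does every member of its block, because the maps $h_{t,t+2k}$ are embeddings. The block of $a$ escapes, since otherwise $a_t$ and $b_t$ would both be eventually constant.

A \emph{gadget} is a pair $(t,J)$, where $J\subseteq[0,N_t)$ is an interval of escaping numbers that is a union of blocks and contains $a_t$ and $b_t$. Its \emph{value} is $t\bmod2$. To move it, apply $h_{t,t'}$ and take the least interval that contains the image and is a union of blocks. This gives a gadget $(t',J')$ with $\min J'\to\infty$ as $t'\to\infty$. Thus a gadget can be moved arbitrarily far to the right and given either value. Outside a fixed initial union of blocks, each block can also be moved arbitrarily far, by an embedding.

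\smallskip
\emph{Construction.} Let $(D_s)$ approximate a $\Delta^0_2$ set $D$. At each stage our finite order is identified with an initial union of blocks of $\omega$. Beyond the fixed part, it is divided into gadgets $J_0<J_1<\cdots$ and single blocks called \emph{fillers}.

At stage $s$, find the least $n$, if any, such that the value of $J_n$ differs from $D_s(n)$. Move $J_n$ and all later pieces, from left to right, each beyond the new place of the previous one. Move fillers by embeddings, and give each gadget $J_k$ the value $D_s(k)$. Then add a new gadget $J_s$ at the right end. Fill vacant places with new elements. These join the piece that covers their place, and the remaining blocks become fillers.

\smallskip
\emph{Verification.} The moves preserve order. An element moves only when a gadget containing it or lying to its left changes value, and only finitely many gadgets ever lie there. So we obtain a computable copy of $(\omega,<)$.

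On a filler the values of $f$ never change. On an element of $J_n$ they agree at any two stages at which the element is present and $J_n$ has the same value. So $D$ computes $f$ in the copy. Conversely, $D(n)$ is read off by testing whether $f$ maps the first distinguished element of $J_n$ to the second.
\end{proof}

\section{Conclusions and open questions}

On a cone, a relation realizes all $\Sigma^0_\alpha$ or all $\Delta^0_\alpha$ degrees only if a single algorithm realizes them. To show that such a degree is omitted, it is therefore enough to defeat one coding procedure at a time. At the level $\Delta^0_2$, this amounts to finding a winning strategy for Opponent in the return game.

Three questions remain. First, our arguments do not cover the proper levels of the Ershov hierarchy. Can a relation realize all d.c.e.\ degrees on a cone without doing so uniformly? Second, the cone depends on a strategy obtained from determinacy, so we obtain no conclusion about unrelativized spectra. Is there a computable relation on $(\omega,<)$ whose spectrum is all of the $\Delta^0_2$ degrees, with no computable procedure that finds the copies and reductions? Third, is there a form of the return game, played on tuples of the given structure, that characterizes the relations realizing all $\Sigma^0_\alpha$ degrees?

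\end{document}
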